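\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\gdiv}{\,\frac{\, *\, }{}\,}
\newcommand{\R}{\mathbb R}

\title{On the Euclidean rigidity of generating sets for strong convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Banach space whose unit ball is a generating set for strong convexity (ball convexity) is isomorphic to a Hilbert space or contains $c_0$. In $\R^n$, a centrally symmetric generating set has a section close to a parallelogram or lies within a dimension-free distance of an ellipsoid. We also show that the Carath\'eodory number of a smooth positively curved gauge body is $n+1$ if the body is generating and infinite otherwise.
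\end{abstract}

\maketitle

\section{Introduction}

Strong convexity, developed in \cite{pol,bp} and called ball convexity in \cite{lnt}, uses the translates of a fixed body $K$ in place of half-spaces. Its Carath\'eodory theorem \cite{kar}, the colorful version \cite{hk}, and the sharpening by Bui and Karasev \cite{bk} all rest on one assumption about $K$. Our aim is to find out how restrictive this assumption is.

\begin{definition}
Let $K$ be a closed bounded convex set with non-empty interior in a real Banach space, and put $K\gdiv T=\bigcap_{t\in T}(K-t)$. The set $K$ is \emph{generating} if for every non-empty set $K\gdiv T$, $T\neq\emptyset$, there is a closed convex $S$ such that $(K\gdiv T)+S$ has closure $K$. In reflexive spaces this sum is already closed.
\end{definition}

\begin{definition}
For a finite $X\subset\R^n$ lying in a translate of $K\subset \R^n$, let $\conv_KX$ be the intersection of the translates of $K$ containing $X$. The \emph{Carath\'eodory number} of $K$ is the least $m\le\infty$ such that every point of every such $\conv_KX$ belongs to $\conv_KY$ for some $Y\subseteq X$ with $|Y|\le m$.
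\end{definition}

The standard centrally symmetric generating sets are Euclidean balls, planar bodies, and their Cartesian products \cite{bp}. Among symmetric polytopes there are no others, by a theorem of McMullen, Schneider, and Shephard \cite{mss}; see \cite{bui1} for general polytopes. On the other hand, Ivanov \cite{iv} found a criterion for smooth bodies, by which small smooth deformations of a ball remain generating. So one cannot hope to list the generating sets up to affine maps.

In high dimension the examples above fall into two groups: the nearly Euclidean bodies, and the products of many factors, which have large cubes as sections. Our main result says that Euclidean and cubical behaviour are the only possibilities.

\begin{theorem}
\label{th:main}
If the unit ball of a Banach space $E$ is a generating set, then $E$ is isomorphic to a Hilbert space or contains a subspace isomorphic to $c_0$.
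\end{theorem}

The spaces $\ell_2$ and $\ell_\infty$ show that both cases occur. In particular, a reflexive space has an equivalent norm with generating unit ball if and only if it is isomorphic to a Hilbert space. No renorming of $\ell_p$ or $L_p$ with $1\le p<\infty$, $p\ne2$, has a generating ball. We know of no earlier restriction of this kind on the isomorphic type of the space.

Here is the finite-dimensional counterpart, in which $\dist$ is the Banach--Mazur distance and $B^n$ is the Euclidean ball. For general symmetric bodies $\dist(K,B^n)$ can be as large as $\sqrt n$.

\begin{theorem}
\label{th:finite}
For $k\ge2$ and $\epsilon>0$ there is $C=C(k,\epsilon)$ with the following property. Let $K=-K\subset\R^n$ be a generating set, no central $k$-dimensional section of which is at distance less than $1+\epsilon$ from a cube. Then $\dist(K,B^n)\le Cn^\epsilon$. If $k=2$, then $\dist(K,B^n)\le C$.
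\end{theorem}

The analytic core of both theorems is the following statement. Recall that the modulus of smoothness of a norm is
\[
\rho(t)=\sup\left\{\tfrac12(\|x+\xi\|+\|x-\xi\|)-1 : \|x\|=1,\ \|\xi\|\le t\right\}.
\]

\begin{theorem}
\label{th:smooth}
Let $\omega_0(t)\to0$ as $t\to0$. A Banach space with generating unit ball and $\rho(t)\le t\omega_0(t)$ is $C$-isomorphic to a Hilbert space, where $C$ depends only on $\omega_0$.
\end{theorem}

One may ask whether these restrictions concern the Carath\'eodory theorem itself or only its known proof. Holmsen and Karasev \cite[Section 5]{hk} asked whether a finite Carath\'eodory number, or the value $n+1$, is equivalent to the generating property. Some regularity is needed for this: by \cite{bui1,bui2}, a square pyramid in $\R^3$ is not generating but has Carath\'eodory number $4$. For smooth positively curved bodies both answers are positive.

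\begin{theorem}
\label{th:cara}
Let $K\subset\R^n$ be a convex body with $C^2$ boundary of positive Gauss curvature. Its Carath\'eodory number is $n+1$ if $K$ is generating, and is infinite otherwise.
\end{theorem}

Thus a symmetric body of this class that is far from all ellipsoids, and has no section close to a parallelogram, satisfies no Carath\'eodory theorem at all. The condition on the sections cannot be removed, even for real analytic bodies:

\begin{theorem}
\label{th:cosh}
For every $a>n$ the body $\{x\in\R^n:\sum_i\cosh x_i\le a\}$ is a generating set.
\end{theorem}

After rescaling, these bodies tend to the ball as $a\to n$ and to the cube as $a\to\infty$.

Sections \ref{s:lens} and \ref{s:classes} prepare the tools, and the remaining sections contain the proofs. The standard facts about Banach spaces that we quote can be found in \cite{bl,fab,lt}.

\begin{remark}
Theorems \ref{th:main} and \ref{th:finite} concern only centrally symmetric bodies. We also do not know whether the factor $n^\epsilon$ in Theorem \ref{th:finite} is needed when $k\ge3$.
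\end{remark}

\section{Lenses and their complementary summands}
\label{s:lens}

Let $B$ and $B^*$ be the unit balls of $E$ and $E^*$. For $\|\xi\|<1$ and $u\in E^*$ put
\[
L_\xi=(B+\xi)\cap(B-\xi),\qquad S_\xi=B\gdiv L_\xi,\qquad G(\xi,u)=\|u\|-\sup\nolimits_{L_\xi}u .
\]
We say that $E$ has the \emph{lens property} if $L_\xi+S_\xi$ is always dense in $B$, that is, $G(\xi,\cdot)$ is the support function of $S_\xi$. This holds when $B$ is generating. In Sections \ref{s:lens}--\ref{s:finite} we assume only the lens property.

The set $S_\xi$ is convex and symmetric, and $\xi\in S_\xi\subseteq\|\xi\|B$. So $G(\xi,\cdot)$ is a seminorm with $|u(\xi)|\le G(\xi,u)\le\|\xi\|\|u\|$. The Fenchel formula for the support function of an intersection gives
\begin{equation}
\label{e:dual}
G(\xi,u)=\max_{a+b=u}\bigl\{(a-b)(\xi)-(\|a\|+\|b\|-\|u\|)\bigr\},
\end{equation}
so $G$ is also convex in $\xi$. By the triangle inequality,
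\begin{equation}
\label{e:shrink}
\|x\pm\xi\|\le1+\delta,\quad 0\le\lambda=\frac{\delta}{1-\|\xi\|}\le1\quad\Longrightarrow\quad(1-\lambda)x\in L_\xi .
\end{equation}

Ultraproducts will be taken along a free ultrafilter on $\mathbb N$. If $\xi=(\xi_i)$ in an ultraproduct of spaces with the lens property, then by \eqref{e:shrink} $L_\xi$ is the ultraproduct of the $L_{\xi_i}$. Adding the ultraproduct of the $S_{\xi_i}$ to it gives the whole ball. Hence \emph{the lens property passes to ultraproducts, and the ultraproduct of the $S_{\xi_i}$ is dense in $S_\xi$}. The property also passes to the factors of an $\ell_\infty$-sum, by projection.

\begin{lemma}
\label{l:split}
If $z\in S_x$, $y=(x-z)/2$, and $x'=(x+z)/2$, then $S_{x'}\pm y\subseteq S_x$.
\end{lemma}

\begin{proof}
For $l\in L_x$ the four points $l\pm y\pm x'$ are $l\pm x$ and $l\pm z$, which lie in $B$. So $l\pm y\in L_{x'}$, and $l\pm y+S_{x'}\subseteq B$.
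\end{proof}

For $u\in E^*$ consider the weak$^*$ compact convex set
\[
Z(u)=\{a\in E^*:\|a\|+\|u-a\|=\|u\|\}.
\]
It is an interval of the order introduced by Alfsen and Effros \cite{ae}.

\begin{lemma}
\label{l:riesz}
For all $u,v\in E^*$ we have $Z(u+v)\subseteq Z(u)+Z(v)$.
\end{lemma}

\begin{proof}
We claim that
\[
\lim_{t\downarrow0}G(t\xi,u)/t=\max_{a\in Z(u)}(2a-u)(\xi).
\]
The inequality $\ge$ is clear from \eqref{e:dual}. Let $a_t,b_t$ attain the maximum in \eqref{e:dual} for $t\xi$, and put $e_t=\|a_t\|+\|b_t\|-\|u\|$. Since $G\ge0$, we have $e_t\le t\|\xi\|(\|u\|+e_t)$, so $e_t\to0$. Thus the $a_t$ are bounded and their weak$^*$ cluster points lie in $Z(u)$, which proves the claim.

The limit is subadditive in $u$. The lemma now follows from the separation theorem for weak$^*$ compact convex sets.
\end{proof}

\section{The classes of extreme normals}
\label{s:classes}

This section plays the role that the decomposition of symmetric polytopes plays in \cite{mss}. Let $H$ be the set of non-zero multiples of the extreme points of $B^*$. Call a finite-dimensional subspace $V\subset E^*$ \emph{hereditary} if $Z(u)\subseteq V$ for all $u\in V$. The hereditary lines are exactly those spanned by elements of $H$. Intersections of hereditary subspaces are hereditary, and by Lemma \ref{l:riesz} so are finite sums.

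If $V$ is hereditary, the extreme points of $B^*\cap V$ are extreme in $B^*$. Therefore every $u\in\spn H$ is a finite sum
\begin{equation}
\label{e:sum}
u=\sum c_i,\qquad c_i\in H,\qquad\sum\|c_i\|=\|u\|.
\end{equation}

For $a,b\in H$ write $a\sim b$ if they are parallel or $\spn(a,b)$ contains a third hereditary line. This is an equivalence relation. Indeed, let $a\sim b\sim c$. If $a,b,c$ are linearly dependent, then $a\sim c$ is immediate. Otherwise rescale them so that $a+b,\,b+c\in H$; then the line
\[
\R(a-c)=\spn(a,c)\cap\spn(a+b,b+c)
\]
is hereditary. We call the equivalence classes the \emph{classes} of $E$, and denote their linear spans by $V_\alpha$. For a unit vector $x$ put $F_x=\{u\in B^*:u(x)=1\}$. This is a weak$^*$ compact face of $B^*$, so it is the weak$^*$ closed convex hull of its extreme points, which lie in $H$.

\begin{lemma}
\label{l:classes}
(a) For finite sums with $u_\alpha\in V_\alpha$ we have $\|\sum u_\alpha\|=\sum\|u_\alpha\|$.

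(b) A face $F_x$ has at most two extreme points in each $V_\alpha$, and at most one if $\dim V_\alpha\ge3$.
\end{lemma}

\begin{proof}
(a) First we show that the $V_\alpha$ are linearly independent. Choose a basis of each $V_\alpha$ within its class. A minimal dependence in the union of these bases reads, after rescaling, $c_1+\dots+c_m=0$, with $c_1\not\sim c_2$ and $m\ge3$. But then the line $\R(c_1+c_2)=\spn(c_1,c_2)\cap\spn(c_3,\dots,c_m)$ is hereditary, a contradiction.

Now write $u=\sum u_\alpha$ as in \eqref{e:sum}. By independence, the terms from the class $\alpha$ add up to $u_\alpha$. Hence $\sum\|u_\alpha\|\le\|u\|$.

(b) If $\dim V_\alpha\le2$, then $F_x\cap V_\alpha$ is at most a segment. Let $\dim V_\alpha\ge3$, and let $a\neq b$ be extreme points of $F_x$ in $V_\alpha$. Take $c$ in the same class and outside $\spn(a,b)$. For suitable non-zero multiples $a',b'$ of $a,b$ we have $a'+c,\,b'+c\in H$.

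The elements $a',b',a'+c,b'+c$ give four points in general position in the projective plane of $\spn(a,b,c)$. Starting from such points, repeated joins and intersections produce all points with rational coordinates (the M\"obius net). So the hereditary lines are dense in $\spn(a,b)$, and one of them meets the open segment $(a,b)$. This is impossible, because the segment lies in the unit sphere and its inner points are not extreme.
\end{proof}

\begin{lemma}
\label{l:cube}
Let $c_1,\dots,c_m$ be unit functionals from distinct classes, let $\|x\|<1$, and let $c_j(x)>\theta>0$ for all $j$. Then there are $y_1,\dots,y_m\in E$ such that
\[
\|y_j\|>\theta,\qquad x-2y_j\in S_x,\qquad\Bigl\|\sum\pm y_j\Bigr\|<1\ \text{ for all signs}.
\]
\end{lemma}

\begin{proof}
Group the terms of $\sum\lambda_jc_j$ according to the sign of $\lambda_jc_j(\xi)$. Then \eqref{e:dual} and Lemma \ref{l:classes}(a) give $G(\xi,\sum\lambda_jc_j)\ge\sum|\lambda_j||c_j(\xi)|$. So the closure of the image of $S_\xi$ under the map $(c_1,\dots,c_m)$ contains all points $(\pm c_1(\xi),\dots,\pm c_m(\xi))$.

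Put $x_0=x$, and suppose that $c_j(x_{i-1})>\theta$ for $j\ge i$. Choose $z\in S_{x_{i-1}}$ with $c_i(z)<-\theta$ and $c_j(z)>\theta$ for $j>i$. Put $y_i=(x_{i-1}-z)/2$ and $x_i=(x_{i-1}+z)/2$. Then $c_i(y_i)>\theta$, and $c_j(x_i)>\theta$ for $j>i$, so the process continues.

By Lemma \ref{l:split}, $S_{x_m}+\sum\pm y_j\subseteq S_x$ for all signs. It remains to use $0,x_m\in S_{x_m}$ and $x=x_m+\sum y_j$.
\end{proof}

Since $\|\sum c_j\|=m$, we may choose $x$ so that $\theta$ is arbitrarily close to $1$. The vectors $y_j$ satisfy $(2\theta-1)\max|\lambda_j|\le\|\sum\lambda_jy_j\|\le\max|\lambda_j|$. Thus \emph{a space with at least $m$ classes contains almost isometric copies of $\ell_\infty^m$}.

\section{Proof of Theorem \ref{th:smooth} about uniformly smooth generating balls}

By John's theorem we may assume $\dim E\ge4$. Being uniformly smooth, $E$ is reflexive. Let $\nu(x)$ be the derivative of the norm at $x\ne0$, and call $\xi$ \emph{tangent} at $x$ if $\nu(x)(\xi)=0$. For a unit $x$ let $P_x\xi=\xi-\nu(x)(\xi)x$ be the projection to the tangent vectors. Put
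\[
d(x,\xi)=\tfrac12(\|x+\xi\|+\|x-\xi\|)-\|x\|,\qquad\omega(t)=\rho(t)/t\le1 .
\]
We use the standard estimates, all with absolute constants: $\rho(2t)=O(\rho(t))$, $t=O(\omega(t))$ for $t\le1$, and $\|\nu(x)-\nu(x')\|=O(\omega(\|x-x'\|))$ for unit $x,x'$.

Below, $t$ is small, and $\rho,\omega$ mean $\rho(t),\omega(t)$. In the next two lemmas, the constants in the conclusion and the required smallness of $t$ depend only on the constants in the hypothesis.

If $u(x)=\|u\|=\|x\|=1$, then $\|x\pm\xi\|\le1+|u(\xi)|+2\rho(\|\xi\|)$. So \eqref{e:shrink} gives, for all $u$ and $\|\xi\|\le1/2$,
\begin{equation}
\label{e:bound}
G(\xi,u)\le2|u(\xi)|+4\rho(\|\xi\|)\|u\|.
\end{equation}
This bound lets us vary $u$ or $\xi$ as long as $u(\xi)$ stays fixed. The other directions are reached by a commutator of such moves, as in the Heisenberg group.

\begin{lemma}
\label{l:heis}
Let $0<\sigma\le1$, $\|u\|=O(1)$, $\|\xi\|=O(t)$, $\|u-u'\|=O(\sigma^2)$, and $\|\xi-\xi'\|=O(\sigma t)$. If $u(\xi)=u'(\xi')=O(\rho)$, then $G(\xi',u')=G(\xi,u)+O(\sigma\rho)$.
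\end{lemma}

\begin{proof}
Each of the following moves changes $G(\xi,u)$ by $O(\sigma\rho)$.
\begin{enumerate}
\item Replacing $u$ with $u+w$, where $w(\xi)=0$ and $\|w\|=O(\sigma)$. Indeed, the change is at most $G(\xi,w)$, and \eqref{e:bound} applies.
\item Replacing $\xi$ with $\xi+\eta$, where $u(\eta)=0$ and $\|\eta\|=O(\sigma t)$. Indeed, by convexity $G(\xi+\eta,u)\le G(\xi,u)+\sigma G(\xi+\eta/\sigma,u)$, and \eqref{e:bound} applies. The reverse estimate is the same.
\end{enumerate}

Take a unit $\eta$ annihilated by $u$, by $u'$, and by a norming functional of $\xi$. Its distance from $\R\xi$ is at least $1/2$, so there is $w$ with $w(\xi)=0$, $w(\eta)=\sigma$, and $\|w\|\le2\sigma$. Put $\beta=u(\xi)$. We have
\[
(u+w)(\xi')-\beta=(u-u')(\xi')+w(\xi'-\xi)=O(\sigma^2t),\qquad(u+w)(\eta)=\sigma .
\]
Hence $(u+w)(\xi_1)=\beta$ for some $\xi_1=\xi'+s\eta$ with $s=O(\sigma t)$. Also $u'(\xi_1)=\beta$. So every step of
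\[
(\xi,u)\to(\xi,u+w)\to(\xi_1,u+w)\to(\xi_1,u')\to(\xi',u')
\]
is one of the two moves.
\end{proof}

\begin{lemma}
\label{l:cont}
Let $\xi,\xi'$ be vectors of norm $O(t)$, tangent at the unit vectors $x,x'$ respectively. Let $\sqrt\omega\le\sigma\le1$, $\|\nu(x)-\nu(x')\|=O(\sigma^2)$, and $\|\xi-\xi'\|=O(\sigma t)$. Then
\[
d(x',\xi')=d(x,\xi)+O(\sigma\rho),\qquad G(\xi,\nu(x))\ge d(x,\xi)-O(\sqrt\omega\rho).
\]
\end{lemma}

\begin{proof}
Write $d=d(x,\xi)$ and $\|x\pm\xi\|=1+b_\pm$, so that $0\le b_\pm=O(\rho)$ and $b_++b_-=2d$. Consider the chord of $B$ with endpoints $z\pm\zeta=(x\pm\xi)/(1+b_\pm)$. Then
\[
\|\zeta-\xi\|=O(\rho),\qquad d-O(\rho^2)\le1-\nu(x)(z)\le d,\qquad \|z-\nu(x)(z)x\|=O(t\rho).
\]
So the depth $\delta=1-\|z\|\ge0$ of its midpoint satisfies $\delta\ge d-O(t\rho)$. Since $z\in L_\zeta$,
\begin{equation}
\label{e:upper}
|\nu(x)(\zeta)|\le G(\zeta,\nu(x))\le d .
\end{equation}

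The functionals $u_\pm=\nu(z\pm\zeta)$ both attain their maximum over $L_\zeta$ at $z$, and $\pm u_\pm(\zeta)=1-u_\pm(z)\ge\delta$. Hence for each $\beta$ with $|\beta|\le\delta$ there is $u\in[u_-,u_+]$ with $u(\zeta)=\beta$. It satisfies $\|u-\nu(x)\|=O(\omega)$, $\|u\|\ge1-O(t)$, and
\begin{equation}
\label{e:lower}
G(\zeta,u)=\|u\|-u(z)\ge\|u\|\delta\ge d-O(t\rho).
\end{equation}
Taking $\beta=0$ and comparing $(\zeta,u)$ with $(\xi,\nu(x))$ by Lemma \ref{l:heis}, we get the second claim.

Now construct $\zeta'$ from $x',\xi'$ in the same way, and put $d'=d(x',\xi')$ and $\beta=\nu(x')(\zeta')$. If $|\beta|>\delta$, then $d'>\delta$ by \eqref{e:upper}. Otherwise choose $u$ for this $\beta$. Then \eqref{e:lower}, Lemma \ref{l:heis}, and \eqref{e:upper} give
\[
d-O(t\rho)\le G(\zeta,u)\le G(\zeta',\nu(x'))+O(\sigma\rho)\le d'+O(\sigma\rho).
\]
In both cases $d'\ge d-O(\sigma\rho)$. The reverse inequality follows by symmetry.
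\end{proof}

\subsection*{The curvature is bounded from above}
For a unit $x$ and $\|\xi\|=O(t)$ we have
\begin{equation}
\label{e:tangent}
d(x,\xi)=d(x,P_x\xi)+O(t\rho).
\end{equation}
To see this, put $\lambda=\nu(x)(\xi)$ and $b(s)=\|x+sP_x\xi\|-1$. The function $b$ is convex and $O(\rho)$ on $[-3,3]$, hence $O(\rho)$-Lipschitz on $[-2,2]$, and
\[
2d(x,\xi)=(1+\lambda)\,b\Bigl(\frac1{1+\lambda}\Bigr)+(1-\lambda)\,b\Bigl(\frac{-1}{1-\lambda}\Bigr).
\]

Homogeneity of $d$, \eqref{e:tangent}, and Lemma \ref{l:cont} with $\sigma=\sqrt\omega$ now give $d(x\pm\xi,\xi)=d(x,\xi)+O(\sqrt\omega\rho)$ for $\|\xi\|\le t$. Substituting this into the identity
\[
d(x,2\xi)=2d(x,\xi)+d(x+\xi,\xi)+d(x-\xi,\xi)
\]
and taking the supremum, we obtain
\[
\rho(2t)\ge\bigl(4-O(\sqrt{\omega(t)})\bigr)\rho(t).
\]
For $t\le t_0$, where $t_0$ depends only on $\omega_0$, the factor is at least $3$. So $\omega(2^{-j}t_0)\le(2/3)^j$, and the product of the factors $1-O(\sqrt{\omega(2^{-j}t_0)})$ converges. Therefore $\rho(t)\le Mt^2$, with $M$ depending only on $\omega_0$. From now on all constants may depend on $M$.

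\subsection*{The second derivative exists}
The map $\nu$ is now Lipschitz on the sphere. So on any finite-dimensional subspace the norm has a Hessian $q_x(\xi)=\lim_{t\to0}2d(x,t\xi)/t^2$ at almost every $x$. Let $x,x'$ be nearby unit points where it exists. Letting $t\to0$ in \eqref{e:tangent} and in Lemma \ref{l:cont}, with $\sigma=\|x-x'\|^{1/2}$, we get
\[
|q_x(\xi)-q_{x'}(\xi)|=O(\|x-x'\|^{1/2}\|\xi\|^2).
\]
Hence the norm is $C^2$ off the origin on every finite-dimensional subspace. For every $x\neq0$ we obtain a non-negative quadratic form $q_x$ on $E$, with $q_x(x)=0$ and $q_x(\xi)\le2M\|\xi\|^2/\|x\|$.

If $\xi$ is tangent at a unit vector $x$, then $2G(t\xi,\nu(x))/t^2\to q_x(\xi)$. The lower bound comes from Lemma \ref{l:cont}, and the upper bound from \eqref{e:shrink}. Every unit functional has the form $\nu(x)$, so
\[
Q(u,\xi)=\lim_{t\to0}2G(t\xi,u)/t^2
\]
exists whenever $u(\xi)=0$. It is a quadratic form in $\xi$, a seminorm in $u$, and at most $2M\|u\|\|\xi\|^2$. This convexity in $u$ is an analogue of the Ma--Trudinger--Wang condition in optimal transport \cite{mtw}; compare also the criterion in \cite{iv}.

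\subsection*{The curvature is bounded from below}
Fix a unit $x$, and put $u_0=\nu(x)$ and $T=\ker u_0$. For $p\in E^*$ with $p(x)=0$ and $\|p\|\le1$, the map $\zeta\mapsto\zeta-p(\zeta)x$ is an isomorphism of $T$ onto $\ker(u_0+p)$, with inverse $P_x$. Define uniformly bounded quadratic forms on $T$ by
\[
A_p(\zeta)=Q(u_0+p,\ \zeta-p(\zeta)x).
\]
Since $Q$ is a seminorm in its first argument,
\begin{equation}
\label{e:horizontal}
|A_p(\zeta)-A_{p'}(\zeta)|=O(\|p-p'\|\|\zeta\|^2)\quad\text{whenever }p(\zeta)=p'(\zeta).
\end{equation}
The restriction on $\zeta$ can be removed at the cost of a logarithm. The differencing trick that does this is familiar from the proof of the Darmois--Skitovich theorem.

\begin{lemma}
\label{l:log}
For small $\|p\|$ and all unit $\zeta\in T$ we have $|A_p(\zeta)-A_0(\zeta)|=O\bigl(\|p\|\log(1/\|p\|)\bigr)$.
\end{lemma}

\begin{proof}
Choose a unit $\eta\in T$ and functionals $e,e'$ of norm at most $4$, vanishing at $x$, such that $e(\zeta)=e'(\eta)=1$ and $e(\eta)=e'(\zeta)=0$. Put $f_j(p)=A_p(\zeta+j\eta)$. This is a quadratic polynomial in $j$, so $f_0=3f_1-3f_2+f_3$.

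Let $|s|\le1/30$ and $0<\tau\le1/30$. For $j=1,2,3$ let $\Delta_j$ be the difference operator in $p$ with step $\tau(e-e'/j)$. This step annihilates $\zeta+j\eta$, so $\Delta_jf_j=O(\tau)$ by \eqref{e:horizontal}. The operators commute, and hence $\Delta_1\Delta_2\Delta_3f_0(se)=O(\tau)$.

Put $\phi(s)=f_0(se)$. By \eqref{e:horizontal},
\begin{equation}
\label{e:phi}
f_0(p)=\phi(p(\zeta))+O(\|p-p(\zeta)e\|).
\end{equation}
Each of the three steps takes the value $\tau$ on $\zeta$. So the third differences of $\phi$ with step $\tau$ are $O(\tau)$. By Marchaud's inequality \cite[Chapter 2, \S8]{dl}, a bounded function on an interval with such third differences has modulus of continuity $O(\tau\log(1/\tau))$. Together with \eqref{e:phi}, this proves the lemma.
\end{proof}

Take a unit $\xi\in T$ and put $\kappa=\sqrt{q_x(\xi)}$. For $0\le s\le3$ let $x_s=x+s\xi$, $u_s=\nu(x_s)$, and $m=m(s)=\|u_s-u_0\|$. Note that $1\le\|x_s\|\le4$. While $m$ is below a small constant, we can write $u_s=u_s(x)(u_0+p)$ with $p(x)=0$ and $\|p\|=O(m)$.

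Let $P$ be the projection onto $\ker u_s$ along $x_s$. Since $u_s(\xi)=O(m)$, we have $P_xP\xi=\xi+O(m)$. Denote the associated bilinear forms by the same letters as the quadratic ones. For any unit $b\in E$,
\[
\frac{d}{ds}u_s(b)=q_{x_s}(\xi,b)=\frac{u_s(x)}{\|x_s\|}A_p(P_xP\xi,P_xPb)=O\Bigl(\kappa+m\log\frac1m\Bigr).
\]
The last step uses Lemma \ref{l:log} and the Cauchy--Schwarz inequality for $A_0=q_x|_T$. So, as long as $m$ stays small,
\[
m(s)\le C\int_0^s\Bigl(\kappa+m\log\frac1m\Bigr).
\]
The integral $\int_0dm/(m\log(1/m))$ diverges. By Osgood's comparison argument, there is $\kappa_0>0$, depending only on $M$, such that $\kappa<\kappa_0$ forces $m$ to stay small, and in particular below $1/3$, on all of $[0,3]$. But convexity of the norm gives
\[
m(3)\ge u_3(\xi)\ge(\|x+3\xi\|-1)/3\ge1/3 .
\]
Hence $\kappa\ge\kappa_0$.

We have shown that $\kappa_0^2\|\xi\|^2\le q_x(\xi)\le2M\|\xi\|^2$ on $T$. So $\bigl(u_0(y)^2+q_x(P_xy)\bigr)^{1/2}$ is a Hilbert norm equivalent to $\|y\|$, with constants depending only on $\omega_0$. \qed

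\section{Proof of Theorem \ref{th:main}, that the space is Hilbertian or contains $c_0$}

Let $\hat E\supseteq E$ be an ultrapower of $E$. We use the Bessaga--Pe\l czy\'nski theorem: if $\inf\|y_k\|>0$ and all finite sums $\sum\pm y_k$ are uniformly bounded, then the space contains $c_0$.

\begin{lemma}
\label{l:c0}
If $\hat E$ has infinitely many classes, then $E$ contains $c_0$.
\end{lemma}

\begin{proof}
\emph{Case 1: there are $x\in E$ with $\|x\|<1$, a number $\theta>0$, and unit functionals $c_1,c_2,\dots$ from distinct classes of $\hat E$, such that $c_j(x)>\theta$ for all $j$.}

Fix $m$ and apply Lemma \ref{l:cube} in $\hat E$. The ultrapower of $S_x$ is dense in the corresponding set of $\hat E$, and the inequalities in that lemma are strict. So we find $y_1,\dots,y_m$ with the same three properties in $E$ itself.

For each $j$ we have $\sum_i|c_j(y_i)|<1$. Hence one of these vectors, say $y$, satisfies $|c_j(y)|<1/m$ for infinitely many $j$. Put $x'=x-y$. Then $c_j(x')>\theta-1/m$ for infinitely many $j$, and $S_{x'}\pm y\subseteq S_x$ by Lemma \ref{l:split}.

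Repeat this with $x'$ in place of $x$, and so on, choosing the numbers $1/m$ with sum less than $\theta/2$. We get a sequence of vectors of norm greater than $\theta/2$, all of whose signed sums lie in $S_x$.

\emph{Case 2: for each $x\in E$ and $\theta>0$, only finitely many classes of $\hat E$ contain a unit functional $c$ with $|c(x)|>\theta$.}

We show that for every finite $X\subset\inte B$ there is $y\in E$ with $\|y\|>1/3$ and $X\pm y\subset\inte B$. Starting with $X=\{0\}$ and iterating, we then get the required sequence. (This is how $c_0$ is found in almost square spaces \cite{all}.)

Let $V$ be the span of the finitely many classes that contain a unit $c$ with $|c(x)|>1/3$ for some $x\in X$. By Lemma \ref{l:classes}(a), $V$ is not dense in $\hat E^*$. So there is $y\in\hat E^{**}$ of norm $1/2$ vanishing on $V$.

Consider a face $F_w$, for a unit $w\in\hat E$. By Lemma \ref{l:classes}(b), only finitely many of its extreme points lie in $V$. Let $D$ be the weak$^*$ closed convex hull of the others. Then $F_w$ is the convex hull of $D$ and a finite subset of $V$. For $x\in X$, the function $|x\pm y|$ is at most $\|x\|$ on this finite subset and at most $1/3+1/2$ on $D$.

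The union of the faces $F_w$ is norm dense in the unit sphere of $\hat E^*$, by the Bishop--Phelps theorem. Hence $\|x\pm y\|\le\max(\|x\|,5/6)<1$ in $\hat E^{**}$. The principle of local reflexivity gives $y\in\hat E$ with $\|y\|>1/3$ and $\|x\pm y\|<1$ for all $x\in X$. A suitable coordinate of this $y$ works in $E$.
\end{proof}

Assume now that $E$ does not contain $c_0$. By Lemmas \ref{l:c0} and \ref{l:classes}(b), the faces $F_x$ of the dual ball of $\hat E$ have uniformly bounded dimension. The same holds for $E$, since each $u\in E^*$ extends canonically to $\hat u\in\hat E^*$ with the same norm.

\emph{The space $E$ is reflexive.} Otherwise, by James's theorem \cite{james}, for every $0<\theta<1$ there are $x_j\in B$ and $u_i\in B^*$ with $u_i(x_j)=\theta$ for $i\le j$ and $u_i(x_j)=0$ for $i>j$. Letting $\theta\to1$, we get such sequences for $\hat E$ with $\theta=1$. Then $F_{x_m}$ contains the linearly independent functionals $u_1,\dots,u_m$, for every $m$, a contradiction.

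\emph{The space $E$ is a finite $\ell_\infty$-sum of smooth spaces and spaces of dimension at most two.} Every unit functional lies in a face $F_x$, which is finite-dimensional. So $E^*=\spn H$ is the algebraic sum of the $V_\alpha$. There are only finitely many classes: otherwise, by Lemma \ref{l:classes}(a), a series $\sum2^{-j}c_j$ with unit terms from distinct classes would lie outside this sum. Thus $E^*$ is a finite $\ell_1$-sum of the $V_\alpha$, and $E$ is the $\ell_\infty$-sum of their duals. If $\dim V_\alpha\ge3$, the corresponding factor is smooth by Lemma \ref{l:classes}(b).

Each factor has the lens property and does not contain $c_0$. So we may assume that $E$ itself is smooth, reflexive, and infinite-dimensional.

\emph{The ultrapower $\hat E$ has only one class.} The ball of a reflexive space is dentable, so for some unit $u\in E^*$ and $\delta>0$ the slice $\{y\in B:u(y)>1-\delta\}$ has diameter less than $1$. Take a unit $x$ with $u(x)=1$, and any sequence $u_i\in B^*$ with $u_i(x)\to1$.

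This sequence has no subsequence with pairwise distances bounded from below. Indeed, the shifts of such a subsequence would define an infinite separated subset of the face $F_x$ of $\hat E$, which is finite-dimensional and bounded. So $(u_i)$ is relatively compact, and $u_i\to u$ by smoothness. By \v Smulian's lemma the norm is Fr\'echet differentiable at $x$.

The expansion $\|x+y\|=1+u(y)+o(\|y\|)$ passes to $\hat E$. Hence $F_x=\{\hat u\}$ there, and $\hat u$ is extreme. If a unit functional $c$ belonged to a different class, then $\|\hat u\pm c\|=2$. The slice $\{\hat u>1-\delta\}$ would then contain points where $c$ is close to $1$ and points where $c$ is close to $-1$. But this slice has diameter at most $1$.

The span of the only class separates the points of $\hat E$, so its dimension is at least $3$. By Lemma \ref{l:classes}(b), $\hat E$ is smooth. We finish with a standard observation.

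\begin{lemma}
\label{l:uniform}
If every ultraproduct of a sequence of spaces from a family $\mathcal C$ is smooth, then $\sup_{E\in\mathcal C}\rho_E(t)/t\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$, $t_i\to0$, and unit vectors $x_i,\xi_i$ in spaces from $\mathcal C$ such that $d(x_i,t_i\xi_i)\ge\delta t_i$. By convexity, $d(x_i,t\xi_i)\ge\delta t$ for $t\ge t_i$. So the norm of the ultraproduct is not differentiable at $(x_i)$.
\end{proof}

Thus $E$ is uniformly smooth, and Theorem \ref{th:smooth} completes the proof. \qed

\section{Proof of Theorem \ref{th:finite} about the distance to an ellipsoid}
\label{s:finite}

Let $\mathcal C$ be the family of spaces with the lens property that have no subspace at distance less than $1+\epsilon$ from $\ell_\infty^k$. It is closed under ultraproducts.

Let $k=2$. By the consequence of Lemma \ref{l:cube}, each space in $\mathcal C$ has only one class. By Lemma \ref{l:classes}(b), those of dimension at least $3$ are smooth. They form a family closed under ultraproducts, so Lemma \ref{l:uniform} gives them a common bound $\omega_0$. Theorem \ref{th:smooth} then bounds their distance to a Hilbert space. In dimension at most $2$ the distance is at most $\sqrt2$.

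Now let $k$ be arbitrary. A space containing $c_0$ contains almost isometric copies of $c_0$, by James's distortion theorem. So by Theorem \ref{th:main} every space in $\mathcal C$ is isomorphic to a Hilbert space.

Let $\tau_m(E)$ be the product of the Rademacher type $2$ and cotype $2$ constants of $E$, both computed with $m$ vectors. It is non-decreasing in $m$, and $\tau_{ml}\le\tau_m\tau_l$. The theorems of Kwapie\'n and Tomczak-Jaegermann (see \cite{tj}) give $\dist(E,\ell_2^n)\le c\,\tau_n(E)$ for $n$-dimensional $E$, with an absolute constant $c$.

There is $m_0$ such that every $E\in\mathcal C$ satisfies $\tau_m(E)\le m^\epsilon$ for some $2\le m\le m_0$. Otherwise an ultraproduct in $\mathcal C$ would have $\tau_m\ge m^\epsilon$ for all $m$, which is impossible in a space isomorphic to a Hilbert space. Hence
\[
\tau_n(E)\le\tau_m(E)^{\lceil\log_mn\rceil}\le m_0^\epsilon n^\epsilon ,
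\]
and the theorem follows. \qed

\section{Proof of Theorem \ref{th:cara} about the Carath\'eodory number of a smooth body}

Let $K\subset\R^n$ be smooth and strictly convex, and let $x(u)$ be its boundary point with outer normal $u\ne0$. Consider the open cones
\[
O_t=\{u\ne0:x(u)+t\in\inte K\}\subseteq\{u:u\cdot t<0\}.
\]
By smoothness, $u\cdot t<0$ implies $u\in O_{\epsilon t}$ for all small $\epsilon>0$. The hypothesis of the next lemma is an analogue of Loeper's maximum principle \cite{loeper}.

\begin{lemma}
\label{l:caps}
If all the cones $O_t$ are convex, then $K$ is generating.
\end{lemma}

\begin{proof}
Summands of $K$ are closed under Hausdorff limits, so it suffices to consider $L=K\gdiv T$ with $T$ finite. By strict convexity, $L$ is a point or has non-empty interior; assume the latter.

Given $u\ne0$, let $p$ maximize $u$ on $L$. Then $u=\sum u_i$, where $x(u_i)=p+t_i$ for some $t_i\in T$. For $q\in\inte L$ we have $u_i\in O_{q-p}$ for all $i$, and hence $u\in O_{q-p}$. So $L+x(u)-p\subseteq K$. Thus the convex set $L+(K\gdiv L)\subseteq K$ contains every boundary point $x(u)$, and therefore equals $K$.
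\end{proof}

As in \cite{bk}, $0\in\conv_KX$ is equivalent to $K\gdiv X\subseteq K$. If the cones $O_t$, $t\in X$, have a common point, this inclusion fails. The converse holds when $K\gdiv X$ and $K$ have a common interior point $z$. Indeed, a segment from $z$ to an interior point of $K\gdiv X$ outside $K$ crosses $\partial K$ inside $\inte(K\gdiv X)$.

If $K$ is generating, its Carath\'eodory number is at most $n+1$ by \cite{kar,hk}. The vertices of a sufficiently small simplex around the origin show that it is not less, since any $n$ of their cones $O_t$ intersect.

Now let $K$ be as in the theorem and not generating. By Lemma \ref{l:caps}, there is a segment $u_s=(1-s)u_0+su_1$, $0\le s\le1$, whose endpoints lie in some $O_t$ while the whole segment does not. The vectors $u_0,u_1$ are linearly independent. Since the curvature is positive, $x_s=x(u_s)$ is a $C^1$ curve with non-zero velocity.

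The function $\lambda(s)=\max\{\lambda:x_s+\lambda t\in K\}$ is positive and continuous, and its minimum is not attained at $0$ or $1$. Let $\sigma$ be the first point of minimum, and replace $t$ with $\lambda(\sigma)t$. Then $x_s+t\in K$ for all $s$, $x_s+t\in\inte K$ for $s<\sigma$, and $y=x_\sigma+t\in\partial K$. In particular, the velocity $\dot x_\sigma$ is tangent to $K$ at $y$.

Arbitrarily close to $y$ there are points $x(v)$ with $v\cdot\dot x_\sigma<0$. For such a point and all $s<\sigma$ close enough to $\sigma$, we have $x(v)+x_s-x_\sigma\notin K$. Perturbing $x(v)-x_\sigma$ slightly, we get the following. For every neighborhood of $t$ and every $s<\sigma$ close enough to $\sigma$, there is $t'$ in this neighborhood with $x_s+t'\notin K$ and $x_\sigma+t'\in\inte K$.

These conditions are open in $s$. Covering compact pieces of an interval $[s_0,\sigma)$ one after another, we obtain a sequence $t_i\to t$ such that:
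\begin{enumerate}
\item for each $s\in[s_0,\sigma)$ there is $i$ with $x_s+t_i\notin K$;
\item each $O_{t_i}$ contains $u_s$ for all $s$ close enough to $\sigma$;
\item each $u_s$ with $s\in[s_0,\sigma)$ lies in all but finitely many $O_{t_i}$.
\end{enumerate}
Taking all $t_i$ close to $t$, we may also assume that $z+t_i\in\inte K$ for all $i$ and one point $z\in\inte K$. By (2) and (3), we can choose inductively $s_0<s_1<s_2<\dots<\sigma$ so that each $O_{t_i}$ misses at most one of $u_{s_1},u_{s_2},\dots$.

Fix $N$. By (1) and compactness, there is a finite set $X_0$ of the $t_i$ whose cones have no common point in a neighborhood of the segment $[u_{s_1},u_{s_N}]$. Hence they have no common point in a sufficiently thin polyhedral cone $\{u:u\cdot e_l<0,\ l=1,\dots,m\}$ containing this segment. Take $\epsilon>0$ so small that $u_{s_j}\in O_{\epsilon e_l}$ and $z+\epsilon e_l\in\inte K$ for all $j\le N$ and all $l$. Put $X=X_0\cup\{\epsilon e_1,\dots,\epsilon e_m\}$.

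The cones of the points of $X$ have no common point, and $z$ is interior to both $K$ and $K\gdiv X$. So $0\in\conv_KX$. If $Y\subseteq X$ and $|Y|<N$, then some $u_{s_j}$ lies in all the cones of the points of $Y$, so $0\notin\conv_KY$. Thus the Carath\'eodory number is at least $N$, for every $N$. \qed

\section{Proof of Theorem \ref{th:cosh} about generating sets between the ball and the cube}

Let $K=\{x:\sum\cosh x_i\le a\}$. As the normal at $x\in\partial K$ take the gradient $p=(\sinh x_i)$. These gradients form the boundary of the convex body $P=\{p:\sum\sqrt{1+p_i^2}\le a\}$. By the addition formula for $\cosh$, the inclusion $x+t\in\inte K$ is equivalent to
\[
\Phi_t(p)=\sum_i\Bigl((\cosh t_i-1)\sqrt{1+p_i^2}+p_i\sinh t_i\Bigr)<0 .
\]
The function $\Phi_t$ is convex, $\Phi_t(0)\ge0$, and $\Phi_t(\lambda p)\le\lambda\Phi_t(p)$ for $\lambda\ge1$.

Let $p$ be a convex combination of two points of $O_t\cap\partial P$. Then $p\in P$ and $\Phi_t(p)<0$, so $p\ne0$. Choose $\lambda\ge1$ with $\lambda p\in\partial P$. Then $\Phi_t(\lambda p)<0$, which means $p\in O_t$. Thus every $O_t$ is convex, and $K$ is generating by Lemma \ref{l:caps}. \qed

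\begin{remark}
These bodies are strictly convex, so each of them satisfies the hypothesis of Theorem \ref{th:finite} with $k=2$ and some $\epsilon>0$. Their distance to the ball tends to $\sqrt n$ as $a\to\infty$. Hence the constant $C(2,\epsilon)$ is necessarily unbounded as $\epsilon\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{all} T.~A. Abrahamsen, J.~Langemets, and V.~Lima. Almost square Banach spaces. \emph{J. Math. Anal. Appl.}, 434:1549--1565, 2016.

\bibitem{ae} E.~M. Alfsen and E.~G. Effros. Structure in real Banach spaces I, II. \emph{Ann. of Math.}, 96:98--173, 1972.

\bibitem{bp} M.~V. Balashov and E.~S. Polovinkin. $M$-strongly convex subsets and their generating sets. \emph{Sb. Math.}, 191:25--60, 2000.

\bibitem{bl} Y.~Benyamini and J.~Lindenstrauss. \emph{Geometric Nonlinear Functional Analysis}. AMS, 2000.

\bibitem{bui1} V.~Bui. Every generating polytope is strongly monotypic. arXiv:2210.07690.

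\bibitem{bui2} V.~Bui. A characterization of the Carath\'eodory number for $H$-convexity. arXiv:2507.11013.

\bibitem{bk} V.~Bui and R.~Karasev. On the Carath\'eodory number for strong convexity. arXiv:1806.10937.

\bibitem{dl} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{fab} M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, and V.~Zizler. \emph{Banach Space Theory}. Springer, 2011.

\bibitem{hk} A.~F. Holmsen and R.~Karasev. Colorful theorems for strong convexity. \emph{Proc. Amer. Math. Soc.}, 145:2713--2726, 2017. arXiv:1509.08783.

\bibitem{iv} G.~E. Ivanov. A criterion of smooth generating sets. \emph{Sb. Math.}, 198:343--368, 2007.

\bibitem{james} R.~C. James. Weak compactness and reflexivity. \emph{Israel J. Math.}, 2:101--119, 1964.

\bibitem{kar} R.~N. Karasev. An analogue of the Carath\'eodory theorem for $M$-strong convexity (in Russian). \emph{Model. Anal. Inform. Sist.}, 8, 2001.

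\bibitem{lnt} Z.~L\'angi, M.~Nasz\'odi, and I.~Talata. Ball and spindle convexity with respect to a convex body. \emph{Aequationes Math.}, 85:41--67, 2013.

\bibitem{lt} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces I, II}. Springer, 1977, 1979.

\bibitem{loeper} G.~Loeper. On the regularity of solutions of optimal transportation problems. \emph{Acta Math.}, 202:241--283, 2009.

\bibitem{mtw} X.-N. Ma, N.~S. Trudinger, and X.-J. Wang. Regularity of potential functions of the optimal transportation problem. \emph{Arch. Ration. Mech. Anal.}, 177:151--183, 2005.

\bibitem{mss} P.~McMullen, R.~Schneider, and G.~C. Shephard. Monotypic polytopes and their intersection properties. \emph{Geom. Dedicata}, 3:99--129, 1974.

\bibitem{pol} E.~S. Polovinkin. Strongly convex analysis. \emph{Sb. Math.}, 187:259--286, 1996.

\bibitem{tj} N.~Tomczak-Jaegermann. \emph{Banach--Mazur Distances and Finite-Dimensional Operator Ideals}. Longman, 1989.

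\end{thebibliography}
\end{document}
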